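\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}

\title{The optimal bound on dissipation in wall-bounded flows\\ in the limit of vanishing viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We consider the Howard--Busse variational problem for the energy dissipation of an incompressible flow, driven by sliding walls or by a prescribed flux in an arbitrary smooth domain. Its dual is the optimization of the Doering--Constantin background flow. We prove that the optimal bound converges as the viscosity vanishes. The limit is a universal constant, characterized by a {\it scalar} problem on the half-line, times the least value of the boundary integral of the cubed slip between the wall and a rigid motion. This proves the dependence on geometry conjectured by Kumar. We also prove Busse's one-quarter law for the extremal mean profile.
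\end{abstract}

\section{Introduction}

Very little is known rigorously about the rate at which a turbulent flow dissipates energy. Most of what is known comes from a variational problem which goes back to Howard~\cite{howard} and Busse~\cite{busse69,busse70}. One keeps two consequences of the Navier--Stokes equations, the mean momentum balance and the global energy balance, and maximizes the dissipation among all incompressible fields compatible with them. The background method of Doering and Constantin~\cite{dc} approaches the same number from above. The duality of the two problems was found by Kerswell~\cite{kerswell}; see~\cite{review} for a survey.

The behavior of the optimal bound at small viscosity has been studied in two ways. The first is to make an {\it ansatz}. In 1970 Busse~\cite{busse70} used a formal hierarchy of nested boundary layers to predict that, for plane Couette flow, the optimal dissipation coefficient tends to a positive constant. He also predicted that the extremal mean profile does not become flat away from the walls, but keeps exactly one quarter of the laminar shear. The second way is numerical. Plasting and Kerswell found the asymptote $0.008553$ for plane Couette flow~\cite{pk03}, and the asymptote $0.27\pm0.01$ for the friction factor of a circular pipe~\cite{pk05}. The first of these computations uses only streamwise-invariant fields, an assumption which was checked at moderate Reynolds numbers in~\cite{rzg}. Ding and Marensi~\cite{dm} computed the optimal bound for Taylor--Couette flow.

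Kumar asked how the optimal bound depends on the shape of the domain. He conjectured that at high Reynolds number the dependence is the same as that of certain explicit, suboptimal bounds with optimized boundary layer thickness. The conjecture was made for helical pipes, and was then supported by computations for Taylor--Couette flow (see~\cite{kumar20} and the introduction of~\cite{kumar22}).

In this paper we prove these predictions, with no ansatz and in any smooth geometry. Let $B_\nu$ be the optimal bound at viscosity $\nu$, and let $g$ be the velocity of the wall $\Gamma$. We show that
\begin{equation}\label{intro}
 \lim_{\nu\to0}B_\nu=c_*\min_V\int_\Gamma|g-V|^3\ud s .
\end{equation}
Here $V$ runs over the rigid motions which are tangent to the wall and carry the prescribed flux, and $c_*\in(0,\infty)$ depends only on the dimension. To our knowledge the existence of the limit had not been proved in any geometry, including plane Couette flow. Formula~\eqref{intro} is an upper bound for solutions of the Navier--Stokes equations, and it is the best bound the two balances can give. We do not claim that solutions attain it.

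Let us describe the closest rigorous results. Bounds which are uniform in $\nu$, with constants that are not optimal, were proved in~\cite{dc} for plane Couette flow and by Wang~\cite{wang} for general containers. Kumar~\cite{kumar20,kumar22} used rigid motions as background flows in the interior, and identified some flows to which the method does not apply. Nicodemus, Grossmann and Holthaus introduced the balance parameter~\cite{ngh97}, and found the asymptotics of the bound within a restricted family of profiles~\cite{ngh98}. For convection at infinite Prandtl number, Nobili and Otto~\cite{no} determined the scaling of the best background bound, though not a prefactor. To obtain~\eqref{intro} one must exclude all competing background flows, including those which oscillate in the interior or reach the wall velocity through many scales.

Several of our tools are known. The upper bound uses Hopf's logarithmic cutoff~\cite{hopf} and a boundary layer corrector of Kato's type~\cite{kato}. The lower bound tests the background with localized plane waves, familiar from convex integration~\cite{dls}. We add up squared amplitudes of such waves over dyadic scales to obtain a prescribed profile. This is the mechanism behind Busse's trial fields, and a rigorous construction of this kind, for wrinkled elastic films, appears in~\cite{bella}.

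The paper is organized as follows. Section~\ref{s:setting} contains the definitions and three theorems: the limit~\eqref{intro}, the properties of the scalar problem which defines $c_*$, and the structure of the optimizers. Section~\ref{s:heur} explains the form of the limit. The upper and the lower bound are proved in Sections~\ref{s:ub} and~\ref{s:lb}. In Section~\ref{s:ext} we pass to the Howard--Busse problem and prove the one-quarter law. The scalar problem is analyzed in Section~\ref{s:scalar}, which is independent of the other proofs. The last section proves the rigidity lemma on which the lower bound rests.

\vskip.2cm\noindent
{\bf Notation:} We write $\|\cdot\|$ for $L^2$ norms, $e(u)=(\nabla u+\nabla u^T)/2$, $p\odot m=(p\otimes m+m\otimes p)/2$, $p\wedge m=p\otimes m-m\otimes p$, and $(\dv A)_i=\sum_j\partial_jA_{ij}$. The inner unit normal of $\Gamma$ is $n$, and $z=\operatorname{dist}(x,\Gamma)$. Near $\Gamma$ we use the coordinates $x=s+zn(s)$, $s\in\Gamma$, and we extend functions of $s$ to be constant in $z$. Constants $C$, and those implicit in $\lesssim$ and $O(\cdot)$, never depend on $\nu$.

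\section{Setting and the main results}\label{s:setting}

Let $d\in\{2,3\}$, and let $\Omega$ be a connected, relatively compact open subset of $\R^d/\Lambda$ with smooth boundary $\Gamma\ne\emptyset$. Here $\Lambda$ is a discrete group of isometries acting freely. It is trivial for a container, consists of translations for a periodic channel, and of screw motions for a helical pipe. Cartesian coordinates are used only in balls which lift to $\R^d$.

The wall moves with a smooth velocity $g$ such that $g\cdot n=0$. To allow for a prescribed flux we fix finitely many (possibly no) smooth curl-free fields $h_i$ on $\overline\Omega$ and numbers $q_i$. We assume that
\[
 \A:=\Big\{u\in H^1(\Omega):\ \dv u=0,\ u|_\Gamma=g,\ \int_\Omega u\cdot h_i=q_i\Big\}
\]
is not empty, and we denote by $\HH$ the corresponding space with $g=0$ and $q_i=0$. We will use repeatedly that if $A$ is a smooth antisymmetric matrix field vanishing on $\Gamma$, then $\dv A$ is divergence-free and orthogonal to every $h_i$. In particular, $\dv A\in\HH$ if $A$ has compact support in $\Omega$.

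The dissipation of $u$ is $\nu a(u)$, where
\[
 a(u,v):=2\int_\Omega e(u):e(v),\qquad a(u):=a(u,u).
\]
For $v\in\HH$ we have $a(v)=\|\nabla v\|^2$. The minimizer $S$ of $a$ in $\A$ is the Stokes flow. It is smooth, and $a(S,v)=0$ for all $v\in\HH$.

The Navier--Stokes equations read $\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u+\sum_ic_i(t)h_i$ with $u(t)\in\A$, where the $c_i$ are the pressure drops which maintain the fluxes. For any {\it background flow} $U\in\A$, a Leray--Hopf solution satisfies the time-integrated form of
\begin{equation}\label{energy}
 \frac12\frac{\mathrm d}{\mathrm dt}\|u-U\|^2+\nu a(u)\le W_U(u),\qquad W_U(u):=\nu a(u,U)-\int_\Omega u\otimes u:e(U).
\end{equation}
Given a {\it balance parameter} $b>1$ we set
\[
 L_{b,U}(u):=bW_U(u)-(b-1)\nu a(u),\qquad \BB_\nu(b,U):=\sup_{u\in\A}L_{b,U}(u),\qquad B_\nu:=\inf_{b>1,\,U\in\A}\BB_\nu(b,U).
\]
It follows from~\eqref{energy} that $\limsup_{T\to\infty}\frac1T\int_0^T\nu a(u)\ud t\le B_\nu$. The number $B_\nu$ is the optimal bound of the background method.

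To state the Howard--Busse problem without symmetry we use ensemble averages in place of averages over planes. An {\it ensemble} is a random field $u\in\A$ with $\E\,a(u)<\infty$. It is {\it balanced} if
\begin{equation}\label{balanced}
 \E\,W_U(u)=\nu\E\,a(u)\qquad\text{for all }U\in\A .
\end{equation}
That the left-hand side is independent of $U$ is the weak form of the Reynolds-averaged momentum equation, and the equality itself is the energy balance. Let $D_\nu$ be the supremum of $\nu\E\,a(u)$ over balanced ensembles. We call the maximizers {\it extremal}. For a balanced ensemble $\E L_{b,U}(u)=\nu\E\,a(u)$, and so $D_\nu\le B_\nu$.

The geometry enters through the finite-dimensional set of admissible rigid motions:
\[
 \RR:=\Big\{V:\ e(V)=0,\ V\cdot n|_\Gamma=0,\ \int_\Omega V\cdot h_i=q_i\Big\},\qquad M:=\min_{V\in\RR}\int_\Gamma|g-V|^3\ud s,
\]
with $M=\infty$ if $\RR=\emptyset$. A rigid motion is determined by its trace on $\Gamma$. Hence if $\RR\neq\emptyset$, the minimizer $V_*$ exists and is unique. We put $G:=g-V_*$ on $\Gamma$.

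\begin{theorem}\label{thm1}
Let $\gamma=\gamma(d)\in(0,1/4]$ be the minimum in~\eqref{gamma} below, and let $c_*:=\frac{27}{16}\gamma$. Then
\[
 \lim_{\nu\to0}B_\nu=c_*M .
\]
If $M<\infty$, then for all sufficiently small $\nu$ we have $D_\nu=B_\nu$, and an extremal ensemble exists.
\end{theorem}

In particular, the method gives a bound which is uniform as $\nu\to0$ if and only if $\RR\ne\emptyset$.

We turn to the scalar problem. A {\it mode} is a pair $(k,v)$, where $k\in\R^d\setminus\{0\}$, $k_d=0$, and $v\in C_c^\infty((0,\infty);\mathbb C^d)$ satisfies $ik\cdot v+v_d'=0$. For real $\tau\in L^2(0,\infty)$ let $[\tau]\in[0,\infty]$ be the least constant such that
\begin{equation}\label{seminorm}
 \Big|\re\int_0^\infty\tau\,v_1\bar v_d\ud\zeta\Big|\le[\tau]\int_0^\infty|v'|^2+|k|^2|v|^2\ud\zeta\qquad\text{for every mode }(k,v).
\end{equation}
Thus $[\tau]\le1$ means that the parallel flow with shear $\tau$ above a flat wall is energy stable at unit viscosity. We fix a smooth function $\omega$ with $\omega=1$ on $[0,1]$ and $\omega=0$ on $[2,\infty)$.

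\begin{theorem}\label{thm2}
\begin{itemize}
\item[(i)] If $[\tau]<\infty$, then $I(\tau):=\lim_{R\to\infty}\int_0^\infty\omega(\zeta/R)\tau\ud\zeta$ exists, and
\begin{equation}\label{tail}
 \Big|I(\tau)-\int_0^\infty\omega(\zeta/R)\tau\ud\zeta\Big|\lesssim\frac{[\tau]}R .
\end{equation}
\item[(ii)] The problem
\begin{equation}\label{gamma}
 \gamma:=\min\big\{\|\tau\|^2:\ [\tau]\le1,\ I(\tau)=1\big\}
\end{equation}
has a unique minimizer $\tau_*$, and $0<\gamma\le1/4$. If $\kappa>0$, $[\tau]\le\kappa$ and $I(\tau)=m\ge0$, then
\begin{equation}\label{interp}
 \kappa\|\tau\|^2\ge\gamma m^3,
\end{equation}
with equality only for $\tau(\zeta)=\frac{m^2}{\kappa}\tau_*\big(\frac{m\zeta}\kappa\big)$ (understood as $0$ if $m=0$).
\item[(iii)] For every $\epsilon>0$ there is $\tau\in C_c^\infty(0,\infty)$ with $[\tau]\le1$, $\int\tau=1$, $\int\zeta\tau=0$ and $\|\tau\|^2\le\gamma+\epsilon$.
\end{itemize}
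\end{theorem}

The profile $\tau_*$ describes the optimizers near the wall. For $U\in\A$ we define the shear in wall units,
\[
 \sigma_\nu[U](s,\zeta):=-\nu\,(\partial_zU)(s+\nu\zeta n(s)),
\]
and we put $\sigma_*(s,\zeta):=\frac32|G(s)|\,G(s)\,\tau_*\big(\frac32|G(s)|\zeta\big)$.

\begin{theorem}\label{thm3}
Let $0<M<\infty$.
\begin{itemize}
\item[(i)] Suppose $\BB_\nu(b_\nu,U_\nu)\to c_*M$ along a sequence $\nu\to0$. Then $b_\nu\to3$, $U_\nu\to V_*$ in $L^2(\Omega)$, and $\sigma_\nu[U_\nu]\to\sigma_*$ in $L^2(\Gamma\times(0,R))$ for every $R$.
\item[(ii)] Let $\Omega$ be a periodic plane layer, a periodic circular pipe, or the periodic gap between two coaxial cylinders. Suppose that $g$ and the $h_i$ are invariant under the compact group $\mathcal G$ of translations along the walls and, in the last two cases, rotations about the axis. Let $u_\nu$ be any extremal ensemble, and let $\bar u_\nu$ be the $\mathcal G$-average of $\E u_\nu$. Then
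\begin{equation}\label{quarter}
 \bar u_\nu\to\tfrac14S+\tfrac34V_*\quad\text{in }L^2(\Omega),
\end{equation}
and $\sigma_\nu[\bar u_\nu]\to\frac34\sigma_*$ in $L^2(\Gamma\times(0,R))$ for every $R$.
\end{itemize}
\end{theorem}

\begin{remark}[The classical flows]\upshape
For plane Couette flow $V_*$ is the mean of the two wall velocities, and~\eqref{quarter} is Busse's one-quarter law. If the relative speed is $1$, the bound per unit area of one plate tends to $c_*/4$.

For a straight duct with any smooth cross-section and mean speed $1$ we have $M=|\Gamma|$. So the bound on the friction factor based on the hydraulic diameter tends to $8c_*$, whatever the shape.

For cylinders of radii $r_1<r_2$ and period $\ell$, whose angular velocities differ by $1$, a one-dimensional minimization gives
\[
 M=2\pi\ell\,\frac{r_1^4r_2^4}{(r_1^2+r_2^2)^2}.
\]
In the variables of~\cite{dm,kumar22}, the optimal bound on $\mathrm{Nu}/\mathrm{Ta}^{1/2}$ therefore tends to $4c_*\eta^3(1+\eta)^{-2}(1+\eta^2)^{-2}$, where $\eta=r_1/r_2$.

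We do not compute $c_*$, nor do we decide whether streamwise-invariant modes suffice in~\eqref{gamma}. The Couette computation in~\cite{pk03} suggests $c_*\approx0.0342$ for $d=3$. With this value the pipe limit is $0.274$, against $0.27\pm0.01$ in~\cite{pk05}. For $\eta=0.5,\,0.714,\,0.909$ we get $0.0049,\,0.0074,\,0.0085$, against $0.0049,\,0.0075,\,0.0086$ in~\cite{dm}.
\end{remark}

\section{Rescaling and some heuristics}\label{s:heur}

We first explain the form of the limit, and then record the identities used in both bounds. The part of $L_{b,U}(u+v)$ which is quadratic in $v\in\HH$ equals $-(b-1)\nu\|\nabla v\|^2-b\int v\otimes v:e(U)$. Hence $\BB_\nu(b,U)<\infty$ implies the {\it spectral constraint}
\begin{equation}\label{spectral}
 \kappa\nu\|\nabla v\|^2+\int_\Omega v\otimes v:e(U)\ge0\quad\text{for all }v\in\HH,\qquad\kappa:=\frac{b-1}b\in(0,1).
\end{equation}
For small $\nu$ one expects the following picture.
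\begin{itemize}
\item Since $e(U)$ is trace-free, \eqref{spectral} forces $U$ to be nearly a rigid motion $V$ away from the wall.
\item The slip $g-V$ is taken up in a layer of thickness of order $\nu$. In the variable $\zeta=z/\nu$ the constraint becomes $[\sigma_\nu[U](s,\cdot)]\le\kappa$. By~\eqref{interp}, the best layer has $\nu a(U)\approx\kappa^{-1}\gamma\int_\Gamma|g-V|^3$.
\item The supremum of $L_{b,U}$ is nearly attained on the line through $S$ and $U$, and it is close to $\nu a(U)/(4\kappa(1-\kappa))$.
\end{itemize}
The resulting factor $1/(4\kappa^2(1-\kappa))$ has its minimum $27/16$ at $\kappa=2/3$, that is, at $b=3$. The same value of the balance parameter was found in~\cite{ngh97} for explicit profiles.

\begin{lemma}\label{lm:line}
For $U\in\A$ and $\beta\in\R$ let $u_\beta:=(1-\beta)S+\beta U$. Then
\begin{equation}\label{line}
 L_{b,U}(u_\beta)=\nu a(S)+\big(b\beta-(b-1)\beta^2\big)\,\nu\big(a(U)-a(S)\big)+b(1-\beta)\int_\Omega(u_\beta\cdot\nabla S)\cdot U .
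\end{equation}
In particular $L_{b,U}(U)=\nu a(U)$. If $\beta$ is fixed and $U\to V\in\RR$ in $L^2(\Omega)$, then the last integral in~\eqref{line} tends to $0$.
\end{lemma}

\begin{proof}
The viscous terms are computed from $a(S,U-S)=0$. Since $u_\beta$ is divergence-free and tangent to $\Gamma$, the form $\int(u_\beta\cdot\nabla v)\cdot w$ is antisymmetric in $v,w$. Thus
\[
 \int u_\beta\otimes u_\beta:e(U)=(1-\beta)\int(u_\beta\cdot\nabla U)\cdot S=-(1-\beta)\int(u_\beta\cdot\nabla S)\cdot U,
\]
which proves~\eqref{line}. The last integral is continuous in $U\in L^2$. For $U=V$ the same antisymmetry turns it into $-(1-\beta)\int S\otimes S:e(V)-\beta\int(V\cdot\nabla V)\cdot S$. This vanishes, because $e(V)=0$ and $V\cdot\nabla V=-\nabla|V|^2/2$.
\end{proof}

\section{Upper bound}\label{s:ub}

We assume $M<\infty$ and prove that $\limsup_{\nu\to0}B_\nu\le c_*M$. Fix $\epsilon>0$, $\kappa\in(0,2/3)$, and a profile $\tau$ as in Theorem~\ref{thm2}(iii). The constants in this section may depend on these choices.

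\subsection{Definition of the background flow}

Let $\mu:=\kappa\nu$ and $\lambda(s):=(|G(s)|^2+\epsilon^2)^{1/2}$. Let $\psi$ solve $\psi''=-\tau$, $\psi(0)=0$, $\psi'(0)=1$. The conditions $\int\tau=1$ and $\int\zeta\tau=0$ imply that $\psi(\zeta)=0$ for large $\zeta$. For small $\nu$ we define
\[
 U:=V_*+\dv\Big(\frac\mu\lambda\,\psi\Big(\frac{\lambda z}\mu\Big)\,G\wedge n\Big)=V_*+\psi'\Big(\frac{\lambda z}{\mu}\Big)G+\mu F\Big(x,\frac z\mu\Big).
\]
The function $F(x,\zeta):=\dv_x(\lambda^{-1}\psi(\lambda\zeta)\,G\wedge n)$ is smooth, independent of $\nu$, and vanishes both for $\zeta=0$ and for large $\zeta$. Hence $U=g$ on $\Gamma$. The potential vanishes on $\Gamma$, so $U\in\A$.

Outside a layer $\Omega_\nu:=\{z<C\nu\}$ we have $U=V_*$ and $e(U)=0$. Inside it $U$ is bounded, and
\begin{equation}\label{strain}
 e(U)=-\mu\,T\odot n+O(1),\qquad T:=\frac{\lambda^2}{\mu^2}\,\tau\Big(\frac{\lambda z}\mu\Big)\frac G\lambda .
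\end{equation}
Therefore $U\to V_*$ in $L^2(\Omega)$. Since $2|T\odot n|^2=|T|^2$, we also have
\begin{equation}\label{cost}
 \nu a(U)\to\kappa^{-1}\|\tau\|^2\int_\Gamma\lambda|G|^2\ud s .
\end{equation}

\subsection{Estimating $L_{3,U}$}

The main step is to transfer the inequality $[\tau]\le1$ to the curved wall without losing in the constant.

\begin{lemma}\label{lm:loc}
As $\nu\to0$ we have $\big|\int_\Omega(T\cdot v)(n\cdot v)\big|\le(1+o(1))\|\nabla v\|^2$, uniformly in $v\in\HH$.
\end{lemma}

\begin{proof}
Let $\tau_\delta(\zeta):=\delta^{-2}\tau(\zeta/\delta)$. By scaling, $[\tau_\delta]\le1$ and $|\tau_\delta(\zeta)|\le C\zeta^{-2}$ for all $\delta>0$. We claim that every $v\in H^1_0(\R^d_+)$ satisfies
\begin{equation}\label{flat}
 \Big|\int_{\R^d_+}\tau_\delta(y_d)\,v_1v_d\ud y\Big|\le\|\nabla v\|^2+C\|\nabla v\|\,\|\dv v\| .
\end{equation}
By Hardy's inequality and density we may take $v\in C_c^\infty(\R^d_+)$. If $\dv v=0$, then~\eqref{flat} follows from~\eqref{seminorm} by Fourier transformation in the tangential variables. In general, the Bogovski\u\i\ operator on a large half-ball gives $w\in C_c^\infty(\R^d_+)$ with $\dv w=\dv v$ and $\|\nabla w\|\le C\|\dv v\|$, where $C$ is independent of the radius (see~\cite[Section III.3]{galdi}). We apply the previous case to $v-w$ and bound the terms containing $w$ by Hardy's inequality. This proves~\eqref{flat}.

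Fix a small $\rho>0$; the constants below do not depend on $\rho$. Choose finitely many smooth functions $\theta_j(s)$ with $\sum_j\theta_j^2=1$, each supported within distance $\rho$ of a point $s_j\in\Gamma$. Choose $\ell\in(0,\rho)$ with $\ell^2\sum_j|\nabla\theta_j|^2\le\rho^2$. Let $\chi(z)\in[0,1]$ be a logarithmic cutoff which equals $1$ near $0$, vanishes for $z\ge\ell$, and satisfies $|z\chi'|\le\rho$. For $v\in\HH$ put $v^j:=\theta_j\chi v$. Since $\sum_j|\nabla(\theta_j\chi)|^2\lesssim\rho^2z^{-2}$, Hardy's inequality gives
\begin{equation}\label{ims}
 \sum_j\|\nabla v^j\|^2\le(1+C\rho)\|\nabla v\|^2,\qquad\sum_j\|\dv v^j\|^2\le C\rho^2\|\nabla v\|^2 .
\end{equation}
For small $\nu$ we have $\chi=1$ in $\Omega_\nu$, and so $\int(T\cdot v)(n\cdot v)=\sum_j\int(T\cdot v^j)(n\cdot v^j)$.

For each $j$ take an orthonormal frame with $e_d=n(s_j)$ and $G(s_j)=|G(s_j)|e_1$. Flatten the support of $v^j$ by $x\mapsto y$, where $y_d=z$ and $(y_1,\dots,y_{d-1})$ is the projection of $s$ to the tangent plane at $s_j$. We keep the Cartesian components of $v^j$ unchanged. The derivative of this map is $\mathrm{Id}+O(\rho)$. Moreover, $z^2T$ is Lipschitz in $s$, uniformly in $z$ and $\nu$. Hence, with $\delta=\mu/\lambda(s_j)$,
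\[
 T\otimes n=\frac{|G(s_j)|}{\lambda(s_j)}\,\tau_\delta(z)\,e_1\otimes e_d+O(\rho z^{-2})\qquad\text{on }\supp v^j .
\]
Since $|G|\le\lambda$, estimate~\eqref{flat} and Hardy's inequality imply
\[
 \Big|\int(T\cdot v^j)(n\cdot v^j)\Big|\le(1+C\rho)\|\nabla v^j\|^2+C\|\nabla v^j\|\,\|\dv v^j\| .
\]
We sum over $j$ and use~\eqref{ims} to obtain the bound $(1+C\rho)\|\nabla v\|^2$ for all small $\nu$. As $\rho$ was arbitrary, the lemma follows.
\end{proof}

Now take $b=3$ and $\hat u:=\frac14S+\frac34U$. For $v\in\HH$ we have $3a(v,U)=4a(v,\hat u)$, and therefore
\[
 L_{3,U}(\hat u+v)=L_{3,U}(\hat u)-6\int\hat u\otimes v:e(U)-\Big(2\nu\|\nabla v\|^2+3\int v\otimes v:e(U)\Big).
\]
We treat the three terms in turn.
\begin{itemize}
\item By Lemma~\ref{lm:line}, $L_{3,U}(\hat u)=\frac98\nu a(U)+o(1)$.

\item In $\Omega_\nu$ we have $\hat u=\frac14g(s)+\frac34\big(V_*(s)+\psi'(\lambda z/\mu)G(s)\big)+O(\nu)$, and in particular $\hat u\cdot n=O(\nu)$. By~\eqref{strain},
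\[
 \hat u\otimes v:e(U)=\mu^{-1}f(s,z/\mu)\,v\cdot n+O(|v|)\qquad\text{in }\Omega_\nu,
\]
where $f(s,\zeta)$ is smooth, independent of $\nu$, and zero for large $\zeta$. Let $H(s,\zeta):=-\int_\zeta^\infty f(s,\cdot)$. The gradient of $H(s,z/\mu)$ is orthogonal to $v$, is supported in $\Omega_\nu$, and equals $\mu^{-1}fn+O(1)$. Using Poincar\'e's inequality $\int_{\Omega_\nu}|v|^2\lesssim\nu^2\|\nabla v\|^2$ we get
\[
 \Big|\int\hat u\otimes v:e(U)\Big|\lesssim\int_{\Omega_\nu}|v|\lesssim\nu^{3/2}\|\nabla v\| .
\]

\item By~\eqref{strain}, Lemma~\ref{lm:loc} and the same Poincar\'e inequality, the expression in parentheses is at least $(2-3\kappa-o(1))\,\nu\|\nabla v\|^2$.
\end{itemize}
Since $\kappa<2/3$, the last two terms together contribute at most $C\nu^2$ to the supremum over $v$. Hence~\eqref{cost} gives
\[
 \limsup_{\nu\to0}B_\nu\le\frac9{8\kappa}(\gamma+\epsilon)\int_\Gamma(|G|^2+\epsilon^2)^{1/2}|G|^2\ud s .
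\]
Letting $\epsilon\to0$ and $\kappa\to2/3$ proves the upper bound.

\section{Lower bound}\label{s:lb}

In this section we prove that $\liminf_{\nu\to0}B_\nu\ge c_*M$, together with Theorem~\ref{thm3}(i). By Lemma~\ref{lm:line} we have $B_\nu\ge0$, so we may assume $M>0$.

Consider any sequence $\nu\to0$ and any pairs $(b_\nu,U_\nu)$ for which $\BB_\nu(b_\nu,U_\nu)$ has a finite limit $\BB$. We pass to subsequences without relabeling. By Lemma~\ref{lm:line}, $\nu a(U_\nu)$ is bounded. Since $\|\nabla(U_\nu-S)\|^2=a(U_\nu)-a(S)$, we may assume that
\begin{equation}\label{X}
 \lim\nu a(U_\nu)=\lim\nu\|\nabla U_\nu\|^2=:X<\infty,\qquad\kappa_\nu:=\frac{b_\nu-1}{b_\nu}\to\kappa\in[0,1].
\end{equation}
Each $U_\nu$ satisfies~\eqref{spectral} with the constant $\kappa_\nu<1$. Write $\sigma_\nu:=\sigma_\nu[U_\nu]$. The volume element is $(1+O(z))\ud s\ud z$, and so
\begin{equation}\label{limsupR}
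 \limsup_{\nu\to0}\int_\Gamma\int_0^R|\sigma_\nu|^2\ud\zeta\ud s\le X\qquad\text{for every }R.
\end{equation}
Thus we may assume that $\sigma_\nu\rightharpoonup\sigma$ in $L^2(\Gamma\times(0,R))$ for every $R$, where $\sigma\in L^2(\Gamma\times(0,\infty))$ and $\|\sigma\|^2\le X$.

The next lemma says that the interior is rigid, and that none of the slip is taken up at intermediate distances $\nu\ll z\ll1$. Its proof is given in Section~\ref{s:rigid}.

\begin{lemma}\label{lm:rigid}
Let $U_\nu\in\A$, with $\nu\to0$, satisfy $\nu\|\nabla U_\nu\|^2\le C$ and~\eqref{spectral} with $1$ in place of $\kappa$. Then, along a subsequence, $U_\nu\to V$ in $L^2(\Omega)$ for some $V\in\RR$. Moreover, for every smooth vector field $\xi$ on $\Gamma$ (not necessarily tangent) and every $R\ge1$,
\begin{equation}\label{slip}
 \limsup_{\nu\to0}\Big|\int_\Gamma\xi\cdot\Big(g-V-\int_0^\infty\omega(\zeta/R)\,\sigma_\nu[U_\nu]\ud\zeta\Big)\ud s\Big|\le C_\xi R^{-1/4}.
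\end{equation}
\end{lemma}

If $\RR=\emptyset$, the lemma shows that there is no sequence as above, which means that $B_\nu\to\infty$. So from now on $0<M<\infty$. We next pass to the limit in the spectral constraint.

\begin{lemma}\label{lm:wall}
For a.e.\ $s\in\Gamma$ we have $\sigma(s,\cdot)\cdot n(s)=0$, and $[\sigma(s,\cdot)\cdot p]\le\kappa$ for every unit vector $p$ tangent to $\Gamma$ at $s$.
\end{lemma}

\begin{proof}
The functions
\begin{equation}\label{hatU}
 \hat U_\nu(s,\zeta):=U_\nu(s+\nu\zeta n)=g(s)-\int_0^\zeta\sigma_\nu(s,\cdot)
\end{equation}
and $J_\nu(s,\zeta):=\nu(\nabla U_\nu)(s+\nu\zeta n)$ are bounded in $L^2(\Gamma\times(0,R))$. We have $J_\nu n=-\sigma_\nu$. For a smooth tangent field $p$ the chain rule gives $J_\nu p=\nu\partial_p\hat U_\nu-\nu\zeta J_\nu\partial_pn$, which tends to $0$ in distributions. Hence $J_\nu\rightharpoonup-\sigma\otimes n$. Since $\tr J_\nu=0$, we get $\sigma\cdot n=0$.

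Let $\theta(s)$ be smooth, real, and supported in a small patch of $\Gamma$. Let $y\in\R^d$, and let $k(s)$ be its tangential part at $s$. Let $A\in C_c^\infty(0,\infty)$ take values in complex antisymmetric matrices. We define
\[
 v_\nu:=\dv\big(\nu\,\theta(s)\,e^{iy\cdot s/\nu}A(z/\nu)\big),\qquad v(s,\zeta):=iA(\zeta)k(s)+A'(\zeta)n(s).
\]
Since $\nabla_x(y\cdot s)=k(s)+O(z)$, we have, with $\zeta=z/\nu$ and $v'=\partial_\zeta v$,
\[
 v_\nu=e^{iy\cdot s/\nu}\big(\theta v+O(\nu)\big),\qquad\nu\nabla v_\nu=e^{iy\cdot s/\nu}\big(\theta\,(iv\otimes k+v'\otimes n)+O(\nu)\big).
\]
We apply~\eqref{spectral} to the real and imaginary parts of $v_\nu$ and add the results, so that the oscillating factor cancels. The weak convergence of $J_\nu$ then gives $\int_\Gamma\theta^2Q\ud s\ge0$, where
\[
 Q(s):=\kappa\int_0^\infty|v'|^2+|k|^2|v|^2\ud\zeta-\re\int_0^\infty(\sigma\cdot v)(n\cdot\bar v)\ud\zeta .
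\]
Thus $Q\ge0$ a.e. Taking countable dense sets of $y$ and $A$, we find that for a.e.\ $s$ the inequality $Q(s)\ge0$ holds for all $y$ and $A$ at once.

Fix such an $s$, and a frame with $e_1=p$ and $e_d=n(s)$. Every mode $(k,v)$ arises in the above way, with $y=k$ and $A=(v\wedge k)/(i|k|^2)$. Orthogonal maps $O$ which fix $e_d$ take modes to modes. So the inequality holds for all modes also with $O\sigma$ in place of $\sigma$, and then for convex combinations of such profiles. Both $\sigma_1e_1$ and $-\sigma_1e_1$ are convex combinations of this kind, which gives $[\sigma_1]\le\kappa$.
\end{proof}

We can now conclude. By Lemma~\ref{lm:wall} and~\eqref{tail}, the integral $\int\omega(\zeta/R)\sigma(s,\zeta)\ud\zeta$ converges as $R\to\infty$, uniformly in $s$ outside a null set. Its limit is $I(\sigma(s,\cdot))$, where $I$ acts on each component. Letting $\nu\to0$ and then $R\to\infty$ in~\eqref{slip}, we obtain
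\[
 I(\sigma(s,\cdot))=g(s)-V(s)\qquad\text{for a.e. }s\in\Gamma .
\]
We apply~\eqref{interp} to the component of $\sigma$ in the direction of $g-V$. (If $\kappa=0$, we apply it with an arbitrarily small positive constant.) This gives
\begin{equation}\label{pointwise}
 \kappa\int_0^\infty|\sigma(s,\zeta)|^2\ud\zeta\ge\gamma\,|g(s)-V(s)|^3\qquad\text{for a.e. }s\in\Gamma .
\end{equation}
In particular $\kappa X\ge\gamma M>0$, so $\kappa>0$ and $X>0$. Lemma~\ref{lm:line} with $\beta=1/(2\kappa)$ and the convergence $U_\nu\to V$ in $L^2$ imply
\[
 \BB_\nu(b_\nu,U_\nu)\ge b_\nu\Big(\frac X{4\kappa}-o(1)\Big).
\]
Hence $b_\nu=1/(1-\kappa_\nu)$ is bounded, $\kappa<1$, and
\begin{equation}\label{chain}
 \BB\ge\frac X{4\kappa(1-\kappa)}\ge\frac{\|\sigma\|^2}{4\kappa(1-\kappa)}\overset{\eqref{pointwise}}\ge\frac\gamma{4\kappa^2(1-\kappa)}\int_\Gamma|g-V|^3\ud s\ge\frac{27}{16}\gamma M .
\end{equation}
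This proves the lower bound, and with it $B_\nu\to c_*M$.

\begin{proof}[Proof of Theorem~\ref{thm3}(i)]
If $\BB=c_*M$, then every inequality in~\eqref{chain} is an equality. Hence $\kappa=2/3$, $V=V_*$, and~\eqref{pointwise} is an equality a.e. By Theorem~\ref{thm2}(ii) this means $\sigma=\sigma_*$. Moreover $X=\|\sigma_*\|^2$. For $R'>R$, weak convergence and~\eqref{limsupR} give
\[
 \limsup_{\nu\to0}\int_\Gamma\int_0^R|\sigma_\nu-\sigma_*|^2\le X-\int_\Gamma\int_0^{R'}|\sigma_*|^2,
\]
and the right-hand side tends to $0$ as $R'\to\infty$. The limits do not depend on the subsequence, so the whole sequence converges.
\end{proof}

\section{Extremal ensembles}\label{s:ext}

\subsection{Existence and duality}

We complete the proof of Theorem~\ref{thm1} by a minimax argument, which establishes the duality of~\cite{kerswell} in our setting. If $M=0$, then $V_*\in\A$ and $L_{b,V_*}\le0$, so $B_\nu=0$. The deterministic field $V_*$ is a steady solution, hence an extremal ensemble.

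Let $0<M<\infty$. By Theorem~\ref{thm3}(i), for all small $\nu$ we have $B_\nu<\infty$ and
\begin{equation}\label{bge2}
 \BB_\nu(b,U)\le B_\nu+\nu\quad\Longrightarrow\quad b\ge2 .
\end{equation}
Fix such a $\nu$, and equip $\HH$ with the scalar product $a$. To an ensemble $u=S+\phi$ we associate its second moment $Y:=\E\,(1,\phi)\otimes(1,\phi)$. It lies in the convex set $\mathcal Y$ of non-negative trace class operators on $\R\oplus\HH$ whose $\R$-diagonal entry is $1$. Conversely, every $Y\in\mathcal Y$ comes from a Gaussian ensemble.

Since $H^1$ embeds compactly in $L^4$, we can write $W_U(S+\phi)=\langle K_U(1,\phi),(1,\phi)\rangle$ with a compact operator $K_U$. Therefore
\[
 \E L_{b,U}(u)=b\tr(K_UY)-(b-1)\nu\big(a(S)+\tr Y-1\big)=:\Phi_{b,U}(Y).
\]
This function is affine and weak-$*$ upper semicontinuous on the weak-$*$ closed set $\mathcal Y$.

We claim that the closed sets $\{Y\in\mathcal Y:\Phi_{b,U}(Y)\ge c\}$, where $b>1$, $U\in\A$ and $c<B_\nu$, have the finite intersection property. Otherwise there are $c<B_\nu$ and finitely many pairs $(b_j,U_j)$ such that the convex set $\{(\Phi_{b_j,U_j}(Y))_j:Y\in\mathcal Y\}$ misses the orthant where all coordinates are at least $c$. Separation gives weights $\alpha_j\ge0$ with $\sum\alpha_j=1$ and $\sum\alpha_j\Phi_{b_j,U_j}\le c$ on $\mathcal Y$. But $\sum\alpha_jL_{b_j,U_j}=L_{b,U}$ for $b=\sum\alpha_jb_j$ and $U=b^{-1}\sum\alpha_jb_jU_j$. Taking deterministic ensembles we get $B_\nu\le c$, a contradiction.

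One of these sets is compact. Indeed, if $\BB_\nu(b,U)<\infty$, then $L_{2b,U}=2L_{b,U}-\nu a\le2\BB_\nu(b,U)-\nu a$, so the trace is bounded on the superlevel sets of $\Phi_{2b,U}$. Hence all the sets have a common point. In other words, there is an ensemble $u$, with dissipation $D:=\nu\E\,a(u)$, such that
\[
 b\,\E W_U(u)-(b-1)D\ge B_\nu\qquad\text{for all }b>1,\ U\in\A .
\]
The affine function $U\mapsto\E W_U(u)$ is bounded below, so it is a constant $W$. Letting $b\to1$ and $b\to\infty$ gives $W\ge B_\nu$ and $W\ge D$. On the other hand, $W+(b-1)(W-D)\le\BB_\nu(b,U)$. Along a minimizing sequence of pairs, \eqref{bge2} then yields $W+(W-D)\le B_\nu$. Thus $W=D=B_\nu$. The ensemble is balanced and extremal, and Theorem~\ref{thm1} is proved.

\subsection{The one-quarter law -- proof of Theorem~\ref{thm3}(ii)}

The function $\BB_\nu(b,\cdot)$ is convex, lower semicontinuous and $\mathcal G$-invariant, so averaging over $\mathcal G$ does not increase it. Hence we can choose pairs $(b_\nu,U_\nu)$ with $U_\nu$ invariant and $\BB_\nu(b_\nu,U_\nu)\le B_\nu+\nu^3$. The Stokes flow is invariant by uniqueness.

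Let $e_r$ be the unit normal to the planes or cylinders which are the orbits of $\mathcal G$. Every $u\in\A$ has zero flux through each orbit. It follows that invariant fields in $\A$ or $\HH$ are tangent to the orbits, and that $e(U_\nu)=f\odot e_r$ with an invariant tangent field $f$. For $u\in\A$ and invariant $\phi\in\HH$ we obtain
\begin{equation}\label{decouple}
 \int\big((u+\phi)\otimes(u+\phi)-u\otimes u\big):e(U_\nu)=\int(u\cdot e_r)(\phi\cdot f)=0,
\end{equation}
because $\phi\cdot f$ is constant on each orbit.

We choose
\[
 \phi:=(1-\beta_\nu)S+\beta_\nu U_\nu-\bar u_\nu,\qquad\beta_\nu:=\frac{b_\nu}{2(b_\nu-1)} .
\]
By invariance, $\E\,a(u_\nu,\phi)=a(\bar u_\nu,\phi)$. Since $u_\nu$ is extremal, $\E L_{b_\nu,U_\nu}(u_\nu)=B_\nu$. So~\eqref{decouple} gives
\begin{align*}
 B_\nu+\nu^3\ge\E L_{b_\nu,U_\nu}(u_\nu+\phi)&=B_\nu+b_\nu\nu\,a(\phi,U_\nu)-(b_\nu-1)\nu\big(2a(\bar u_\nu,\phi)+a(\phi)\big)\\
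 &=B_\nu+(b_\nu-1)\nu\|\nabla\phi\|^2 .
\end{align*}
By~\eqref{bge2}, $\|\nabla\phi\|\le\nu$. Thus $\bar u_\nu$ differs from $(1-\beta_\nu)S+\beta_\nu U_\nu$ by $O(\nu)$ in $H^1$. Both assertions now follow from Theorem~\ref{thm3}(i), which in particular gives $\beta_\nu\to3/4$.\qed

\section{Scalar variational problem (proof of Theorem~\ref{thm2})}\label{s:scalar}

The constraint $I(\tau)=1$ is the delicate one, because an $L^2$ bound alone would let mass escape to infinity. We first show that a bound on $[\tau]$ prevents this, which gives the existence of a minimizer. We then truncate the minimizer.

Clearly $[\cdot]$ is a seminorm, and rescaling the modes shows that $[\delta^2\tau(\delta\,\cdot)]=[\tau]$. From $|v_1v_d|\le|v|^2/2$, the bound $|v(\zeta)|^2\le\zeta\|v'\|^2$, and Hardy's inequality $\|v/\zeta\|\le2\|v'\|$, we get
\begin{equation}\label{simple}
 [\tau]\le\frac12\int_0^\infty\zeta|\tau|\ud\zeta,\qquad[\tau]\le2\sup_\zeta\zeta^2|\tau(\zeta)| .
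\end{equation}

\subsection{Tail estimate and existence of a minimizer}

\begin{lemma}\label{lm:tail}
Let $f\in C_c^\infty(0,\infty)$ vanish on $(0,R)$ and satisfy $|\zeta^jf^{(j)}|\lesssim1$ for $j=0,1,2$. Then $|\int f\tau|\lesssim[\tau]/R$.
\end{lemma}

\begin{proof}
Let $\alpha\in C_c^\infty(r/4,4r)$ be real, with $|\alpha^{(j)}|\lesssim r^{-j}$ for $j\le2$. Then
\[
 k:=e_1/r,\qquad v:=e^{i\zeta/r}\big((r\alpha'+i\alpha)\,e_1-i\alpha\,e_d\big)
\]
is a mode with $\re(v_1\bar v_d)=-\alpha^2$ and $\int|v'|^2+|k|^2|v|^2\lesssim1/r$. Hence $|\int\alpha^2\tau|\lesssim[\tau]/r$.

A dyadic partition of unity splits $f$ into finitely many pieces $f_r\in C_c^\infty(r/2,2r)$, where $r=2^lR$, $l\ge0$, and $|f_r^{(j)}|\lesssim r^{-j}$. Let $\alpha_r$ be a function as above which equals $1$ on $(r/2,2r)$. Then
\begin{equation}\label{polar}
 4f_r=(f_r+\alpha_r)^2-(f_r-\alpha_r)^2,
\end{equation}
and so $|\int f_r\tau|\lesssim[\tau]/r$. It remains to sum over $l$.
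\end{proof}

Part (i) of the theorem follows by taking $f=\omega(\cdot/R')-\omega(\cdot/R)$ with $R'>R$.

For part (ii), note that $\{[\tau]\le1\}$ is closed and convex in $L^2$. By~\eqref{tail}, on this set $I$ is a uniform limit of bounded linear functionals. Hence the admissible set in~\eqref{gamma} is closed and convex. It does not contain $0$, and by~\eqref{simple} it contains $\frac14\mathbf 1_{(0,4)}$. Therefore it has a unique element $\tau_*$ of least norm, and $0<\gamma\le1/4$. If $[\tau]\le\kappa$ and $I(\tau)=m>0$, then
\begin{equation}\label{rescale}
 \tilde\tau(\zeta):=\frac\kappa{m^2}\,\tau\Big(\frac{\kappa\zeta}m\Big)\quad\text{satisfies}\quad[\tilde\tau]\le1,\quad I(\tilde\tau)=1,\quad\|\tilde\tau\|^2=\frac\kappa{m^3}\|\tau\|^2 .
\end{equation}
This gives~\eqref{interp} and its equality case. The case $m=0$ is trivial.

\subsection{Approximation by compactly supported profiles}

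We do not know that $\tau_*$ has a sign, so cutting it off could increase $[\tau_*]$. The next lemma shows that a slowly varying cutoff costs little.

\begin{lemma}\label{lm:cut}
Let $\chi$ be smooth, with $0\le\chi\le1$ and $|\zeta\chi'|+|\zeta^2\chi''|\le\delta$. Then $[\chi^2\tau]\le(1+C\delta)^2[\tau]$.
\end{lemma}

\begin{proof}
If $(k,v)$ is a mode, then so is $(k,w)$, where $w:=\chi v+i\chi'v_d\,k/|k|^2$. Since $i\chi\chi'|v_d|^2k_1$ is purely imaginary, $\re(w_1\bar w_d)=\chi^2\re(v_1\bar v_d)$.

The function $\varphi:=v_d/|k|$ satisfies $|\varphi'|\le|v|$. By Hardy's inequalities, $\|\varphi/\zeta^2\|\lesssim\|\varphi'/\zeta\|\lesssim\|v'\|$. Hence
\[
 \|w'-\chi v'\|+|k|\,\|w-\chi v\|\le2\|\chi'v\|+\|\chi'\varphi'\|+\|\chi''\varphi\|\lesssim\delta\|v'\| .
\]
The lemma follows by applying~\eqref{seminorm} to $(k,w)$.
\end{proof}

We prove part (iii) in three steps. Below, $o(1)$ refers to $N\to\infty$.

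{\bf Step 1:} Let $\chi_N(\zeta):=\chi(N^{-1}\ln\zeta)$, where $\chi:\R\to[0,1]$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The function $\chi_N^2\tau_*$ has bounded support. By Lemmas~\ref{lm:cut} and~\ref{lm:tail} it satisfies
\begin{equation}\label{approx}
 [\tau]\le1+o(1),\qquad\int\tau=1+o(1),\qquad\|\tau\|^2\le\gamma+o(1).
\end{equation}
By the first bound in~\eqref{simple}, a sufficiently close $L^2$ approximation $\tau_N\in C_c^\infty(0,e^{2N})$ also satisfies~\eqref{approx}.

{\bf Step 2:} We remove the first moment $m_N:=\int\zeta\tau_N$. Take $\vartheta\in C_c^\infty(1,2)$ with $\int\vartheta=1$, and for $P\ge1$ set
\[
 \eta(\zeta):=m_N\frac{\mathrm d}{\mathrm d\zeta}\Big(\frac{\vartheta(P^{-1}\ln\zeta)}{P\zeta}\Big).
\]
Then $\eta\in C_c^\infty(1,\infty)$, $\int\eta=0$, $\int\zeta\eta=-m_N$, and $\zeta^2|\eta|\lesssim|m_N|/P$. We choose $P=N(1+|m_N|)$. By the second bound in~\eqref{simple}, $\tau_N+\eta$ still satisfies~\eqref{approx}, and its first moment vanishes.

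{\bf Step 3:} The rescaling~\eqref{rescale} turns $\tau_N+\eta$ into a profile with $[\tau]\le1$, $\int\tau=1$, $\int\zeta\tau=0$ and $\|\tau\|^2\le\gamma+o(1)$. This completes the proof of Theorem~\ref{thm2}.\qed

\section{Proof of Lemma~\ref{lm:rigid}}\label{s:rigid}

We write $U=U_\nu$ and $\sigma_\nu=\sigma_\nu[U_\nu]$, and recall that $\|\nabla U\|\lesssim\nu^{-1/2}$. The proof has four steps.

\medskip
{\bf Step 1: Averages of the strain.} Let $\alpha\in C_c^\infty(\Omega)$ be real and supported in a coordinate ball, with $|\nabla^j\alpha|\lesssim r^{-j}$ for $j\le2$. We claim that for every $K\ge1$
\begin{equation}\label{wave}
 \Big|\int\alpha^2e(U)\Big|\lesssim\frac{\nu K^2}{r^2}\,|\supp\alpha|+\frac1{K^2}\int_{\supp\alpha}|\nabla U| .
\end{equation}
For orthogonal unit vectors $p,m$ consider
\[
 v:=\dv\Big(\frac r{iK}\,\alpha\,e^{iKm\cdot x/r}\,p\wedge m\Big)=e^{iKm\cdot x/r}\Big(\alpha p-\frac{ir}K(p\wedge m)\nabla\alpha\Big).
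\]
In the last parenthesis the first term is real and the second is imaginary. So the cross terms cancel in $\re(v\otimes\bar v)=\alpha^2p\otimes p+O(K^{-2})$. Moreover $|\nabla v|\lesssim K/r$. We apply~\eqref{spectral} to the real and imaginary parts of $v$ and add the results. This bounds $-p\cdot\big(\int\alpha^2e(U)\big)p$ from above by a multiple of the right-hand side of~\eqref{wave}, for every unit vector $p$. The matrix $\int\alpha^2e(U)$ is symmetric and trace-free, so a lower bound on its eigenvalues bounds its norm. This proves~\eqref{wave}.

\medskip
{\bf Step 2: The strain is small in $H^{-1}$.} We claim that
\begin{equation}\label{Hminus}
 \|e(U)\|_{H^{-1}(\Omega)}\lesssim\nu^{1/16}.
\end{equation}
Let $\rho_r$ be a radial mollifier supported in the ball of radius $r$, whose profile is the square of a smooth function. We apply~\eqref{wave} around each point of $\{z>2r\}$ and take the $L^2$ norm. For small $r\ge\nu^{3/4}$, the choice $K^2=r\nu^{-3/4}$ gives
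\begin{equation}\label{moll}
 \|\rho_r*e(U)\|_{L^2(\{z>2r\})}\lesssim\frac{\nu K^2}{r^2}+\frac{\nu^{-1/2}}{K^2}\lesssim\frac{\nu^{1/4}}r .
\end{equation}
Let $f_0\in H^1_0(\Omega)$ be a matrix field with $\|\nabla f_0\|\le1$, extended by zero. Put $r_j:=\nu^{3j/16}$ for $0\le j\le3$, and define
\[
 f_j:=f_{j-1}-\rho_{r_j}*\big(f_{j-1}\mathbf 1_{\{z>2r_j\}}\big)\in H_0^1(\Omega),\qquad j=1,2,3 .
\]
Every $f\in H_0^1(\Omega)$ satisfies $\|f-\rho_r*f\|+\|f\mathbf 1_{\{z\le2r\}}\|\lesssim r\|\nabla f\|$. Since $\|\nabla\rho_r\|_{L^1}\lesssim1/r$, we obtain inductively $\|f_j\|\lesssim r_j$ and $\|\nabla f_j\|\lesssim1$. Hence
\begin{align*}
 \Big|\int f_0:e(U)\Big|&\le\sum_{j=1}^3\Big|\int_{\{z>2r_j\}}f_{j-1}:\rho_{r_j}*e(U)\Big|+\|f_3\|\,\|\nabla U\|\\
 &\overset{\eqref{moll}}\lesssim\sum_{j=1}^3\frac{r_{j-1}\nu^{1/4}}{r_j}+r_3\nu^{-1/2}=4\nu^{1/16},
\end{align*}
which is~\eqref{Hminus}.

\medskip
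{\bf Step 3: Closeness to a rigid motion.} We use Ne\v cas' inequality (see~\cite{ag}): on a bounded Lipschitz domain in $\R^d$, and for any integer $l$, we have $\inf_{c\in\R}\|f-c\|_{H^l}\lesssim\|\nabla f\|_{H^{l-1}}$. We apply it with $l=-1$ and $l=0$, using $\partial_j\partial_kU_i=\partial_je_{ik}+\partial_ke_{ij}-\partial_ie_{jk}$. It shows that on such a domain $U$ lies within $C\|e(U)\|_{H^{-1}}$ of an affine map in $L^2$. The strain of that map obeys the same bound, so we may take it to be a rigid motion.

Cover $\Omega$ by finitely many Lipschitz subdomains contained in coordinate balls. By~\eqref{Hminus}, the corresponding rigid motions agree on the overlaps up to $o(1)$. Exact agreement is a fixed finite-dimensional linear system, so it can be achieved by a change of size $o(1)$. Thus there are fields $V_\nu$ on $\Omega$ with $e(V_\nu)=0$ and
\begin{equation}\label{close}
 \|U_\nu-V_\nu\|\to0 .
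\end{equation}
At this point we do not know that the $V_\nu$ are bounded.

\medskip
{\bf Step 4: From the interior to the wall.} By linearity we may assume that $\xi$ is supported in a small patch of $\Gamma$. The symmetric matrix $\Xi:=2\xi\odot n-(\xi\cdot n)\,n\otimes n$ satisfies $\Xi n=\xi$. Fix a small $z_0>0$, and for $2R\nu<z_0$ let
\[
 f(z):=\omega(z/z_0)-\omega\big(z/(R\nu)\big).
\]
We split $f$ into dyadic pieces supported in $\{r/2<z<2r\}$, where $r=2^lR\nu\lesssim z_0$ and $l\ge0$. As in~\eqref{polar}, the product of such a piece with an entry of $\Xi$ is a difference of two squares. Step 1 applies to both, and their supports have measure $O(r)$. With $K^2=(r/\nu)^{3/4}$, the right-hand side of~\eqref{wave} is at most a multiple of
\[
 \frac{\nu K^2}r+\frac{r^{1/2}\nu^{-1/2}}{K^2}=2\Big(\frac\nu r\Big)^{1/4}.
\]
Summing over $l$ we obtain
\begin{equation}\label{cascade}
 \Big|\int f\,\Xi:e(U)\Big|\le C_\xi R^{-1/4}.
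\end{equation}

On the other hand, $f\Xi$ has compact support in $\Omega$, and $\dv(f\Xi)=-(R\nu)^{-1}\omega'(z/(R\nu))\,\xi+O(1)$. We write $e(U)=e(U-V_\nu)$, integrate by parts, and use~\eqref{close}. We then pass to the variable $\zeta=z/\nu$, recalling that the function $\hat U_\nu$ in~\eqref{hatU} is bounded in $L^2(\Gamma\times(0,2R))$. For fixed $R$ this gives
\begin{align}
 \int f\,\Xi:e(U)&=\int_\Gamma\int_0^\infty\frac1R\,\omega'\Big(\frac\zeta R\Big)\,\xi\cdot\big(\hat U_\nu(s,\zeta)-V_\nu(s)\big)\ud\zeta\ud s+o(1)\big(1+\|V_\nu\|\big)\nonumber\\
 &=\int_\Gamma\xi\cdot\Big(V_\nu-g+\int_0^\infty\omega(\zeta/R)\,\sigma_\nu\ud\zeta\Big)\ud s+o(1)\big(1+\|V_\nu\|\big),\label{match}
\end{align}
where the second line is an integration by parts in $\zeta$.

We first use~\eqref{cascade} and~\eqref{match} with $R=1$, letting $\xi$ run through the traces of a basis of the rigid motions of $\Omega$. This gives $\|V_\nu\|\lesssim1+o(1)\|V_\nu\|$, so the $V_\nu$ are bounded. Along a subsequence $V_\nu\to V$, and by~\eqref{close} $U_\nu\to V$ in $L^2(\Omega)$. The identities $\int U_\nu\cdot\nabla\varphi=0$ for $\varphi\in C^\infty(\overline\Omega)$ and $\int U_\nu\cdot h_i=q_i$ pass to the limit, and so $V\in\RR$. Finally, \eqref{cascade} and~\eqref{match} for general $R$ give~\eqref{slip}.\qed

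\end{document}
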